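\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}\newcommand{\om}{\omega}\newcommand{\ka}{\kappa}
\newcommand{\bC}{\mathbb C}\newcommand{\bN}{\mathbb N}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\dd}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\dist}{dist}
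\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Universality and undecidability for polynomial fields]{Arbitrary spectral
asymptotics and undecidability for Schr\"odinger operators with polynomial
magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible leading terms of the spectral asymptotics of
semibounded Schr\"odinger operators in $\bR^n$, $n\ge3$, with polynomial magnetic
and electric fields. The electric potential itself need not be bounded below. A
continuous nondecreasing function is such a leading term if and only if it
eventually exceeds $\la^{n/2+\de}$ for some $\de>0$. A single one-parameter family
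of these operators realizes every closed subset of $[0,\infty)$ as an essential
spectrum. For fields with rational coefficients, discreteness of the spectrum, the
existence of a spectral gap, the order of growth of the counting function and
semiboundedness are all undecidable, already for one particle in $\bR^3$. In
contrast, below the critical value of the coupling constant, the discreteness
criterion and the two-sided bounds known for nonnegative potentials remain true.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{}
Let $a_1,\dots,a_n$ and $V$ be real polynomials on $\bR^n$. We call
\begin{equation}\label{e:schr}
H=H(a)+V=-\sum_{j=1}^n\bigl(\dd_j+ia_j(x)\bigr)^2+V(x)
\end{equation}
a \emph{polynomial Schr\"odinger operator}. Suppose that $H$ is bounded below in
$L^2(\bR^n)$. Since $H$ is specified by finitely many numbers, one would like to
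read off from them whether the spectrum is discrete and, if so, how the
counting function $N(\la,H)$ grows.

For $a=0$ and a nondegenerate confining potential, the answer is Weyl's formula
\begin{equation}\label{e:weyl}
N(\la,H)\sim(2\pi)^{-n}\meas\{(x,\xi):|\xi|^2+V(x)\le\la\}.
\end{equation}
Colin de Verdi\`ere \cite{CdV} found its counterpart for confinement by the
magnetic tensor $b_{jk}=\dd_ka_j-\dd_ja_k$. For potentials such as $x_1^2x_2^2$
the spectrum is discrete although the volume in \eqref{e:weyl} is infinite.
Formulas for many degenerate cases of this kind were obtained in
\cite{Ro,Sim,Sol,Le}.

\subsection{}
There is a general theory when $V$ is bounded below. Put
\begin{equation}\label{e:psistar}
\Psi^*(x)=\sum_{\be}|\dd^\be V(x)|^{1/(|\be|+2)}
+\sum_{\be,j,k}|\dd^\be b_{jk}(x)|^{1/(|\be|+2)}.
\end{equation}
By the work of Helffer, Mohamed and Nourrigat \cite{HM,HN,MN}, discreteness of the
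spectrum is equivalent to $\Psi^*(x)\to\infty$ as $|x|\to\infty$. In that case the
estimates of \cite{MN}, together with a theorem of Nilsson \cite{Ni}, give
\begin{equation}\label{e:powerlog}
N(\la,H)\asymp\la^{\theta}(\log\la)^{\ell}
\end{equation}
for some real $\theta>0$ and integer $\ell\ge0$. Boyarchenko and Levendorskii
\cite{BL} attached to $H$ a representation of a nilpotent Lie group, which is
irreducible exactly when $\Psi^*\to\infty$. They looked for one formula containing
all the known ones. For quasi-homogeneous fields they conjectured such a formula,
in terms of the coadjoint orbit of this representation.

\subsection{}
The lower bound on $V$ is a restriction that the problem itself does not impose.
The function $\Psi^*$, the group and the orbit are defined for every polynomial
$V$. Moreover, $H$ may well be positive when $\inf V=-\infty$. This happens for
Witten Laplacians \cite{HNi} and for the components of the two-dimensional Pauli
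operator. A potential that is unbounded below can also be balanced by the
transverse zero-point energy in a narrowing channel, as in the models of
\cite{Sm,BEKT}. It is therefore natural to ask the two questions above for all
semibounded operators \eqref{e:schr}.

We answer them in every dimension $n\ge3$. The only restriction on a continuous
leading term of $N(\la,H)$ is the obvious lower bound $\la^{n/2+\de}$
(Theorem~\ref{t:class}). For instance, each of the functions
\[
\la^{\pi},\qquad \la^2\log\log\la,\qquad \la^2(2+\sin\log\la),\qquad
\exp\exp\la
\]
is the leading term for some polynomial Schr\"odinger operator in $\bR^3$. The
essential spectrum can be any closed subset of $[0,\infty)$, even though
$\Psi^*\to\infty$ (Theorem~\ref{t:family}). For rational coefficients, no
algorithm decides whether the spectrum is discrete, or finds the order of growth
of $N(\la,H)$ when it is (Theorem~\ref{t:undec}).

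Thus no effective criterion or formula, whether based on the orbit method or
not, covers all semibounded polynomial operators. The obstruction is confined to
the threshold of semiboundedness. Among the semibounded operators $H(a)+\ga V$,
$\ga>0$, the criterion $\Psi^*\to\infty$ and the estimate \eqref{e:powerlog} can
fail for at most one value of $\ga$ (Proposition~\ref{p:sub}).

Our potentials are unbounded below, so our results neither prove nor disprove the
conjectures of \cite{BL}. We also leave open the cases $n=2$ and $a=0$.

\subsection{}
Here is the idea of the construction. The magnetic field grows rapidly along the
$x_n$-axis, and $V$ contains a term that cancels the lowest Landau level. At
bounded energies the transverse motion is confined to this level. There the rest
of $V$ acts as an ordinary differential operator with polynomial coefficients, and
every symmetric operator of this type, of any order, arises in this way.

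The main new ingredient is such an operator which depends polynomially on
parameters $A_j$, $t_j$ and has ground state energy close to
\[
\sum_jA_j\sin^2\pi t_j,
\]
while its low-energy states stay close to a fixed vector. The oscillation comes
from the function $s\mapsto\exp(2it\arctan\ka s)$. This function solves a first
order equation with polynomial coefficients, and its Gaussian mean tends to
$\cos\pi t$ as $\ka\to\infty$. By letting $A_j$ and $t_j$ depend on $x_n$, we make
$H$ imitate any one-dimensional Schr\"odinger operator whose potential is a
trigonometric sum with polynomial amplitudes and phases. Such potentials can
detect integers, and the rest is arithmetic.

\subsection{}
Several of the ideas that we use are known. The action of a potential on the
lowest Landau level is the anti-Wick quantization of Berezin \cite{Be}.
Daubechies and Klauder \cite{DK} obtained polynomial Hamiltonians by a limiting
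procedure which amounts to sending the gap between Landau levels to infinity. Our
one-dimensional wells are those of Witten \cite{Wi}. The storage of arbitrary data
in the Diophantine properties of finitely many real parameters appears in
Boshernitzan's work on algebraic differential equations \cite{Bos}. The use of
sines to convert Diophantine equations into problems on the real line goes back
to Richardson \cite{Ri}; see also \cite{Wa,Lac}. The one-variable results of these
papers use nested sines, which are not available here, so we give a different
encoding.

The closest earlier results concern other classes of operators. Arbitrary closed
subsets of $[0,\infty)$ containing $0$ occur as essential spectra of Neumann
Laplacians \cite{HSS}, where the domain supplies infinitely many parameters.
Cubitt, Perez-Garcia and Wolf \cite{CPW} proved that the spectral gap is
undecidable for spin systems in the thermodynamic limit. Colbrook and Coote
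\cite{CC} obtain unprovability results for the spectral types of Schr\"odinger
operators whose potentials are given by computer programs. Undecidability is also
known for polynomials of high degree in several positions and momenta
\cite{CJMM}. In that setting one can substitute number operators into a
Diophantine equation, as in \cite{Kie}, at the price of a differential operator of
high order in many variables. In \eqref{e:schr} the principal part is the
Euclidean Laplacian, and three variables suffice.

\subsection{}
Section~\ref{s:main} contains the precise statements. It also states a
realization theorem, which produces an operator whose spectrum follows a given
trigonometric sequence. In Section~\ref{s:family} we apply this theorem to one
explicit sequence and obtain the results on counting functions and essential
spectra. In Section~\ref{s:dioph} we apply it to sequences built from Diophantine
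equations. The realization theorem is proved in Section~\ref{s:real} by a
variational argument. Appendix~\ref{s:A} contains the proofs of a comparison
lemma and of Proposition~\ref{p:sub}. Two technical estimates are postponed to
Appendix~\ref{s:B}.

\subsection{Notation and terminology}
We write $A[u]$ for the quadratic form of an operator $A$. Inner products are
linear in the first argument. The operator \eqref{e:schr} is called
\emph{semibounded} if its form is bounded below on $C_0^\infty(\bR^n)$. It is then
essentially self-adjoint \cite{Sh}, and $H$ also denotes the closure.

The number $N(\la,A)\le\infty$ is the rank of the spectral projection of $A$ for
$(-\infty,\la]$. Equivalently, it is the supremum of the dimensions of subspaces
on which $A[u]\le\la\norm u^2$. We put $\jap y=(1+y^2)^{1/2}$ and
$\bR_+=[0,\infty)$. The relation $f\asymp g$ means that $f/g$ and $g/f$ are
bounded for large values of the argument. The letter $C$ denotes positive
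constants which may change from line to line.

\section{Main results}\label{s:main}

\subsection{Counting functions and essential spectra}
Our first result describes the possible leading terms.

\begin{thm}\label{t:class}
Let $n\ge3$, and let $F:\bR_+\to(0,\infty)$ be continuous and nondecreasing. The
following are equivalent.
\begin{enumerate}[(a)]
\item There is a semibounded polynomial Schr\"odinger operator $H$ in $\bR^n$ with
discrete spectrum such that $N(\la,H)\sim F(\la)$ as $\la\to+\infty$.
\item There is $\de>0$ such that $F(\la)\ge\la^{n/2+\de}$ for all large $\la$.
\end{enumerate}
\end{thm}

The degrees of the potentials need not grow with the complexity of $F$. It is
enough to vary one real parameter.

\begin{thm}\label{t:family}
Let $n\ge3$ and $\eps>0$. There are $a\in\bQ[x]^n$ and $V\in\bQ[x,\al]$ such that
the operators $H_\al=H(a)+V(\cdot,\al)$, $0\le\al\le1$, satisfy $H_\al\ge-1$ and
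have the following properties.
\begin{enumerate}[(a)]
\item For every closed set $\Sigma\subset\bR_+$ there is a dense set of
$\al\in[0,1]$ for which $\sess(H_\al)=\Sigma$.
\item For every continuous nondecreasing $F:\bR_+\to\bR_+$ there is a dense set of
$\al\in[0,1]$ for which $H_\al$ has discrete spectrum and
\[
N(\la,H_\al)=F(\la)+O(\la^{n/2+\eps})\quad\text{as }\la\to+\infty.
\]
\end{enumerate}
\end{thm}

\subsection{Undecidability}
Theorem~\ref{t:family} uses irrational values of $\al$. The next result concerns
operators that are described by a finite amount of data.

\begin{thm}\label{t:undec}
Fix $n\ge3$, $p\in\bN$ and a rational $\eps\in(0,1/4]$. There is an algorithm which
assigns to each $Q\in\bZ[m_1,\dots,m_d]$, $d\ge1$, three polynomial Schr\"odinger
operators $H_1,H_2,H_3$ in $\bR^n$, with rational coefficients, such that the
following hold.
\begin{enumerate}[(a)]
\item $H_1\ge0$. If $Q$ has no zero in $\bZ^d$, then $H_1$ has discrete spectrum,
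and its lowest eigenvalue is simple and lies at distance at least $1$ from the rest
of the spectrum. If $Q$ has a zero, then $\sigma(H_1)=[0,\infty)$.
\item $H_2\ge0$, and $H_2$ has discrete spectrum. If $Q$ has no zero, then
$N(\la,H_2)=O(\la^{n/2+\eps})$. If $Q$ has a zero, then $N(\la,H_2)\ge\la^p$ for
all large $\la$.
\item If $Q$ has no zero, then $H_3\ge0$. If $Q$ has a zero, then $H_3$ is not
semibounded.
\end{enumerate}
\end{thm}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat,DMR}, no algorithm
decides whether a polynomial with integer coefficients has an integer zero. Taking
$p>n$, we obtain the following consequence.

\begin{cor}\label{c:undec}
Fix $n\ge3$. For polynomial Schr\"odinger operators in $\bR^n$ with rational
coefficients, each of the following problems is algorithmically undecidable:
\begin{enumerate}[(a)]
\item given that $H\ge0$, whether the spectrum is discrete;
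\item given that $H\ge0$, whether $\inf\sigma(H)$ is an isolated point of the
spectrum;
\item given that $H\ge0$ has discrete spectrum, whether $N(\la,H)=O(\la^n)$;
\item whether $H$ is semibounded.
\end{enumerate}
\end{cor}

\begin{rem}
The Riemann hypothesis is equivalent to the unsolvability of a particular
Diophantine equation, and so is the consistency of ZFC \cite{DMR}. Each of these
statements is therefore equivalent to the discreteness of the spectrum of a
particular nonnegative operator \eqref{e:schr} in $\bR^3$ with rational
coefficients. The degrees produced by our construction are very large.
\end{rem}

\subsection{Subcritical operators}
We call $H(a)+V$ \emph{subcritical} if $H(a)+\ga V$ is semibounded for some
$\ga>1$. This is the case whenever $V$ is bounded below. The following complement
to the theorems above is a short consequence of known estimates. It is proved in
\S\ref{ss:sub}.

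\begin{prop}\label{p:sub}
A subcritical polynomial Schr\"odinger operator has discrete spectrum if and only
if $\Psi^*(x)\to\infty$ as $|x|\to\infty$. In that case \eqref{e:powerlog} holds.
\end{prop}

For fixed $a$ and $V$, the values $\ga\ge0$ for which $H(a)+\ga V$ is semibounded
form an interval containing $0$. The proposition applies to every positive $\ga$
in this interval, except possibly its right endpoint.

\subsection{The realization theorem}
Let $\cT$ be the ring of functions of $(y,\al)\in\bR\times[0,1]$ generated by
$\bQ[y,\al]$, the constant $\pi$, and the functions $\cos\pi\varphi$ with
$\varphi\in\bQ[y,\al]$. It contains the functions $\sin\pi\varphi$ and is closed
under $\dd_y$. Its elements have polynomial growth in $y$, uniformly in $\al$.

Let $\phi\in\bQ[y]$ satisfy $\phi'\ge1$ on $\bR$. Given $f\in\cT$ and a rational
$\eps\in(0,1]$, put
\[
y_k=\phi^{-1}(k),\qquad f_k=f(y_k,\al),\qquad \eta_k=\eps\jap{y_k}^{-1}
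\qquad(k\in\bZ).
\]

\begin{thm}\label{t:real}
Let $n\ge3$, and let $\phi$, $f$, $\eps$ be as above. There are $a\in\bQ[x]^n$ and
$V\in\bQ[x,\al]$ such that, for every $\al\in[0,1]$, the operator
$H=H(a)+V(\cdot,\al)$ is semibounded if and only if $\inf_kf_k>-\infty$. In that
case:
\begin{enumerate}[(a)]
\item $\sess(H)$ is the set of finite limit points of $f_k$ as $|k|\to\infty$;
\item for all $\la\in\bR$,
\begin{equation}\label{e:count}
\#\{k:f_k+\eta_k\le\la\}\le N(\la,H)\le\#\{k:f_k-\eta_k\le\la\}+\cR(\la),
\end{equation}
where $\cR(\la)=0$ for $\la\le1/\eps$, and $\cR(\la)=O(\la^{n/2+\eps})$ as
$\la\to+\infty$.
\end{enumerate}
The polynomials $a$ and $V$ can be computed from $n$, $\phi$, $\eps$ and an
expression for $f$. If this expression does not involve $\al$, then neither does
$V$.
\end{thm}

The passage from estimates for quadratic forms to (a) and (b) rests on the next
lemma, which is proved in \S\ref{ss:comp}.

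\begin{lem}\label{l:comp}
Let $H$ be a semibounded self-adjoint operator in a Hilbert space $\cH$, and let
$T\ge0$ be a self-adjoint operator with compact resolvent in a Hilbert space
$\cH_1$. Let $F^\pm$ be diagonal operators in $\ell^2(\bZ)$ whose entries
$f_k^\pm$ are real, bounded below, and satisfy $f_k^+-f_k^-\to0$. Let
$J,\tilde J:\ell^2(\bZ)\to\cH$ be isometries with compact difference, and let
$J_1:\cH\to\cH_1$ satisfy $JJ^*+J_1^*J_1=1$. Suppose that
\begin{equation}\label{e:comp}
H[u]\ge F^-[J^*u]+T[J_1u],\qquad H[\tilde J\xi]\le F^+[\xi]
\end{equation}
for all $u$ in a form core of $H$ and all finitely supported $\xi$. Then
$\sess(H)=\sess(F^-)$, and
\[
N(\la,F^+)\le N(\la,H)\le N(\la,F^-)+N(\la,T).
\]
\end{lem}

\section{A universal family}\label{s:family}

\subsection{The sequence}
In this section we take $\phi(y)=y$ and
\begin{equation}\label{e:falpha}
f(y,\al)=y^2\bigl(y^6\sin^2\pi\al y-1\bigr)^2.
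\end{equation}
For large $k$, the value $f(k,\al)$ can be moderate only when the distance from
$k\al$ to the integers is very close to $1/(\pi k^3)$. Continued fractions allow
us to control these values.

\begin{lem}\label{l:cf}
Let $\mu_j\ge0$ and $\de_j>0$ for $j\in\bN$, and let $I\subset(0,1)$ be an open
interval. There are $\al\in I$ and positive integers $k_1<k_2<\cdots$ such that
\[
k_j\ge1/\de_j,\qquad |f(k_j,\al)-\mu_j|\le\de_j,
\]
and $f(k,\al)\ge k^2/4$ for all but finitely many other $k\in\bN$.
\end{lem}

\begin{proof}
We use two standard facts \cite{Kh} about an irrational number
$\al=[0;c_1,c_2,\dots]$ with convergents $p_\nu/q_\nu$. First,
\begin{equation}\label{e:cf}
\be_\nu:=\pi q_\nu^3|q_\nu\al-p_\nu|=\frac{\pi q_\nu^2}{c_{\nu+1}+\vartheta_\nu},
\qquad0<\vartheta_\nu<2.
\end{equation}
Second, if $|k\al-p|<1/(2k)$ with $k\in\bN$ and $p\in\bZ$, then $p/k$ is a
convergent.

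Fix an initial block of partial quotients which forces $\al\in I$. All later
partial quotients will be $1$, except in places $\nu_1+1<\nu_2+1<\cdots$, which
are chosen successively. With $k_j=q_{\nu_j}$, put
\[
c_{\nu_j+1}=\bigl\lfloor\pi k_j^2(1+\sqrt{\mu_j}/k_j)^{-1/2}\bigr\rfloor .
\]
We take $\nu_j$ so large that $k_j\ge1+\sqrt{\mu_j}$. Whatever the later quotients
are, \eqref{e:cf} gives $\be_{\nu_j}>1/2$ and
\[
\be_{\nu_j}^2=1+\sqrt{\mu_j}/k_j+O(k_j^{-2}),
\]
with an absolute constant. The same expansion holds for $k_j^6\sin^2\pi\al k_j$.
Hence $f(k_j,\al)=(\sqrt{\mu_j}+O(k_j^{-1}))^2$, and the first two requirements are
met if $\nu_j$ is large enough.

Now let $k\ge2$ and $f(k,\al)<k^2/4$. Then $k^6\sin^2\pi\al k<3/2$, so the integer
$p$ nearest to $k\al$ satisfies $\pi k^3|k\al-p|<2$. It follows that
$(p,k)=m(p_\nu,q_\nu)$ for some $\nu$ and $m\in\bN$, and that $m^4\be_\nu<2$. Each
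$\nu$ allows only finitely many $m$. If $\nu=\nu_j$, then $m=1$ and $k=k_j$. For
all other large $\nu$ we have $c_{\nu+1}=1$, so $\be_\nu>q_\nu^2>2$ and no $m$ is
allowed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:family}}
We may assume that $\eps\le1$ is rational. Let $H_\al$ be given by
Theorem~\ref{t:real} for the function \eqref{e:falpha}. Since $f\ge0$, the estimate
\eqref{e:count} gives $H_\al\ge-1$. Note that $f_{-k}=f_k$.

For (a), choose a sequence $\mu_j\ge0$ whose set of finite limit points is
$\Sigma$, and apply Lemma~\ref{l:cf} with $\de_j=1/j$. Then $\Sigma$ is also the
set of finite limit points of $f_k$, and Theorem~\ref{t:real}(a) applies.

For (b), we may replace $F(\la)$ by $F(\la)-F(0)+\la$. Thus we assume that $F$ is
a homeomorphism of $\bR_+$. Apply Lemma~\ref{l:cf} with
\[
\mu_j=F^{-1}(2j),\qquad
\de_j=\tfrac13\min(\mu_j-\mu_{j-1},\,\mu_{j+1}-\mu_j),
\]
where $\mu_0=0$. Since $\eta_{k_j}\le1/k_j\le\de_j$, both numbers
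$f_{k_j}\pm\eta_{k_j}$ lie in $(\mu_{j-1},\mu_{j+1})$. So the indices $\pm k_j$
contribute $F(\la)+O(1)$ to each of the two cardinalities in \eqref{e:count}. The
other indices contribute $O(\la^{1/2})$. This proves the asymptotic formula, and
with it the discreteness of the spectrum.

In both cases the interval $I$ was arbitrary, so the admissible $\al$ are dense.
\qed

\subsection{Proof of Theorem~\ref{t:class}}
If (b) holds, apply Theorem~\ref{t:family}(b) with $\eps<\de$. Conversely, for
every polynomial Schr\"odinger operator there is $d\in\bN$ such that
\[
H[u]\le2\norm{\nabla u}^2+\int(2|a|^2+V)|u|^2\,dx\le C(-\Delta+|x|^{2d})[u].
\]
Weyl's formula for the operator on the right gives
$N(\la,H)\ge C^{-1}\la^{n/2+n/(2d)}$ for large $\la$. Hence (a) implies (b). \qed

\section{Operators attached to Diophantine equations}\label{s:dioph}

\subsection{An encoding in one variable}
Let $Q\in\bZ[m_1,\dots,m_d]$, and put $l=2^{d+1}+1$. It will be important that $l$
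does not depend on the exponent $M$ in the next lemma.

\begin{lem}\label{l:dioph}
Given $Q$ and $M\in\bN$, one can compute a nonnegative function $G\in\cT$, not
involving $\al$, with the following properties.
\begin{enumerate}[(a)]
\item If $Q$ has no zero in $\bZ^d$, then $G\ge1$ on $\bR$.
\item If $Q$ has a zero in $\bZ^d$, then there is a sequence $u_\nu\sim\nu^{1/2}$
such that $G=O(u_\nu^{-M})$ on $U_\nu=[u_\nu,u_\nu+u_\nu^{-l}]$ as $\nu\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=L+y^2$, where $L$ is a large integer. For $0\le j\le d$, put $Y_j=Y^{2^j}$
and write $Y_j=n_j+\vartheta_j$ with $n_j\in\bZ$ and $|\vartheta_j|\le1/2$. Define
\[
\Xi=Y\sum_{j=0}^d\sin^2\pi Y_j,\qquad
Q_1(n_0,\dots,n_d)=Q(n_1-n_0^2,\dots,n_d-n_{d-1}^2).
\]
Fix an integer $e\ge\max(1,\deg Q_1)$. The polynomial
$Q_2(\xi)=(2\pi)^eQ_1(\xi/2\pi)$ has coefficients in $\bZ[\pi]$. Let $\mathcal A$
be the Taylor polynomial of $\arcsin$ of order $2(2^de+M)$, and put
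\[
\xi_j=2\pi Y_j-\mathcal A(\sin2\pi Y_j),\qquad
G=Q_2(\xi_0,\dots,\xi_d)^2+\Xi^M .
\]
Then $G\in\cT$ and $G\ge0$.

Suppose that $\Xi\le1$. Then $|\vartheta_j|\le Y^{-1/2}$, so
$\xi_j=2\pi n_j+O(Y^{-2^de-M})$. Near this point $\nabla Q_2=O(Y^{2^de})$.
Therefore
\begin{equation}\label{e:Q2}
Q_2(\xi_0,\dots,\xi_d)=(2\pi)^eQ_1(n_0,\dots,n_d)+O(Y^{-M}).
\end{equation}
The constant is computable and does not depend on $L$, provided that $L\ge64$. We
choose $L$ so that the error in \eqref{e:Q2} is at most $1$. If $Q$ has no integer
zero, then at every point either $\Xi>1$ or $|Q_2|\ge2\pi-1$. This proves (a).

Let $Q(m_1,\dots,m_d)=0$. For large $\nu\in\bN$, put $\nu_0=\nu$ and
$\nu_j=\nu_{j-1}^2+m_j$, so that $\nu_j\ge\nu$. Let $u_\nu$ be the positive value
of $y$ at which $Y_d=\nu_d$. Then $u_\nu\sim\nu^{1/2}$. Since
$dY_d/dy=O(y^{l-2})$, we have $Y_d-\nu_d=O(1/\nu)$ on $U_\nu$. Also
\[
|Y_{j-1}-\nu_{j-1}|=\frac{|Y_j-\nu_j+m_j|}{Y_{j-1}+\nu_{j-1}} .
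\]
By downward induction, $Y_j-\nu_j=O(1/\nu)$ on $U_\nu$ for all $j$. So on $U_\nu$
we have $n_j=\nu_j$, $Q_1(n_0,\dots,n_d)=0$ and $\Xi=O(1/\nu)$. Now \eqref{e:Q2}
gives $G=O(\nu^{-M})$, which implies (b).
\end{proof}

\subsection{Proof of Theorem~\ref{t:undec}}
Put $s=l+2p+4$, which is odd, and $\phi(y)=y^s+y$. Let $G$ be given by
Lemma~\ref{l:dioph} with $M=2s+1$, and put $Z=y\sin^2\pi y^{l+2}$. We define
$H_1$, $H_2$, $H_3$ by applying Theorem~\ref{t:real} to the functions
\begin{align*}
f^{(1)}&=3\phi^2G+(Z-1)^2+\sin^2\pi y^{l+2},\\
f^{(2)}&=3\phi^2G+1+y^2,\\
f^{(3)}&=3\phi^2G+1-y^2.
\end{align*}
By considering the cases $Z\le1/2$ and $Z>1/2$, we see that
$f^{(1)}\ge1/(4\jap y)$. Hence $f_k^{(1)}\ge\eta_k$, and $H_1\ge0$ by
\eqref{e:count}. Since $f^{(2)}\ge1+y^2$, the operator $H_2$ is nonnegative and has
discrete spectrum.

Suppose that $Q$ has no zero. Then $3\phi^2G\ge3k^2$ at $y_k$, and $f_0^{(1)}=1$.
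By \eqref{e:count}, the spectrum of $H_1$ is discrete, and $N(\la,H_1)=1$ for
$5/4\le\la<11/4$. The same estimate gives $N(\la,H_2)=O(\la^{n/2+\eps})$. Since
$|\phi(y)|\ge|y|$, we have $f^{(3)}\ge1$, so $H_3\ge0$.

Suppose that $Q$ has a zero. Then $\phi^2G=O(u_\nu^{-1})$ on $U_\nu$. The spacing
of the points $y_k$ in $U_\nu$ is $O(u_\nu^{1-s})$, and for large $\nu$ there are
at least $u_\nu^{2p+3}$ of them.

The increment of $y^{l+2}$ over $U_\nu$ tends to infinity. So, for large $\nu$, the
function $Z$ takes every value in $[0,u_\nu]$ on $U_\nu$. Its derivative there is
$O(u_\nu^{l+2})$, and $l+3<s$. Given $\mu\ge0$, we can therefore choose
$y_{k(\nu)}\in U_\nu$ with $Z(y_{k(\nu)})\to1+\sqrt\mu$. Then
$f^{(1)}_{k(\nu)}\to\mu$. Hence $\sess(H_1)=[0,\infty)$.

For large $\la$ and $\nu=\lfloor\la/2\rfloor$, every $y_k\in U_\nu$ satisfies
$f_k^{(2)}+\eta_k\le\la$. Hence $N(\la,H_2)\ge u_\nu^{2p+3}\ge\la^p$. Finally,
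$f_k^{(3)}\to-\infty$ along the points $y_k\in U_\nu$, so $H_3$ is not
semibounded. \qed

\section{Proof of the realization theorem}\label{s:real}

\subsection{Reduction to two propositions}
We pass first from the sequence $f_k$ to an operator
\[
h=-\frac{d^2}{dy^2}+q,\qquad q\in\cT,
\]
on the line, and then from $h$ to an operator in $\bR^n$. The intervals
$I_k=\phi^{-1}([k-\frac12,k+\frac12])$ tile $\bR$ and have length at most $1$.
Functions on $I_k$ are extended by zero. All estimates in this section are uniform
in $\al\in[0,1]$.

\begin{prop}\label{p:wells}
Let $\phi$, $f$, $\eps$ be as in Theorem~\ref{t:real}. There exist $q\in\cT$, unit
vectors $\chi_k,\tilde\chi_k\in L^2(I_k)$ with $\tilde\chi_k\in H_0^1(I_k)$, and a
self-adjoint operator $T'$ in the orthogonal complement of all the $\chi_k$ in
$L^2(\bR)$, such that:
\begin{enumerate}[(a)]
\item $\norm{\chi_k-\tilde\chi_k}\to0$ as $|k|\to\infty$, $T'\ge2+1/\eps$, and
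$N(\la,T')=O(\la^{6/5})$;
\item if $c\in C_0^\infty(\bR)$ and $\xi_k=\pair c{\chi_k}$, then
\[
h[c]\ge\sum_k(f_k-\eta_k/2)|\xi_k|^2+T'\Bigl[c-\sum_k\xi_k\chi_k\Bigr];
\]
\item $h[\tilde\chi_k]\le f_k+\eta_k/2$.
\end{enumerate}
\end{prop}

Write $x=(z,y)$ with $z\in\bR^{n-1}$ and $y=x_n$. Put $\eta(y)=\eps/(4\jap y)$, so
that $\eta\le\eta_k/2$ on $I_k$.

\begin{prop}\label{p:channel}
Let $n\ge3$ and $q\in\cT$. There exist $a\in\bQ[x]^n$, $V\in\bQ[x,\al]$, Schwartz
functions $\Psi_y,\tilde\Psi_y$ of norm $1$ in $L^2(\bR^{n-1})$ which depend
smoothly on $y$, and a self-adjoint operator $T''$ in $L^2(\bR^n)$, such that:
\begin{enumerate}[(a)]
\item $\norm{\Psi_y-\tilde\Psi_y}\to0$ as $|y|\to\infty$, $T''\ge1+1/\eps$, and
$N(\la,T'')=O(\la^{n/2+\eps})$;
\item if $u\in C_0^\infty(\bR^n)$ and $c(y)=\pair{u(\cdot,y)}{\Psi_y}$, then
$H=H(a)+V$ satisfies
\[
H[u]\ge(h-\eta)[c]+T''[u-c\Psi];
\]
\item $H[c\tilde\Psi]\le(h+\eta)[c]$ for all compactly supported $c\in H^1(\bR)$.
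\end{enumerate}
\end{prop}

The function $c\tilde\Psi$ in (c) is a limit of test functions in every
polynomially weighted $H^1$ norm. It is therefore a legitimate trial function for
$H$.

\begin{proof}[Proof of Theorem~\ref{t:real}]
Apply the two propositions in turn. Define
\begin{gather*}
J\xi=\sum_k\xi_k\chi_k\Psi,\qquad
\tilde J\xi=\sum_k\xi_k\tilde\chi_k\tilde\Psi,\qquad T=(T'-1)\oplus T'',\\
J_1u=\Bigl(c-\sum_k\pair c{\chi_k}\chi_k,\ u-c\Psi\Bigr),\qquad
c(y)=\pair{u(\cdot,y)}{\Psi_y}.
\end{gather*}
Then $J$ and $\tilde J$ are isometries, and $JJ^*+J_1^*J_1=1$. The images of the
basis vectors under $J-\tilde J$ are orthogonal and tend to zero in norm, so
$J-\tilde J$ is compact.

Put $f_k^\pm=f_k\pm\eta_k$. Since $\eta\le\eta_k/2\le1$ on $I_k$, parts (b) of the
propositions give the first inequality in \eqref{e:comp} for
$u\in C_0^\infty(\bR^n)$. The functions $\tilde\chi_k\tilde\Psi$ are supported in
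non-overlapping slabs, so parts (c) give the second one. These two inequalities
show that $H$ is semibounded if and only if $\inf f_k>-\infty$. In that case
Lemma~\ref{l:comp} gives (a) and (b), with $\cR(\la)=N(\la,T)$.

It remains to comment on computability. The constructions below consist of
algebraic operations and of the choice of finitely many integers. Each integer has
only to exceed a bound obtained from explicit inequalities, and this bound can be
computed from $n$, $\eps$ and the degrees and coefficients already at hand. The
variable $\al$ enters only through $f$.
\end{proof}

\subsection{A model operator}\label{ss:model}
We begin the proof of Proposition~\ref{p:channel}. Fix integers $r\ge1$ and
$D\ge6(r+1)$. Let $R$ be a large parameter, let
\begin{equation}\label{e:range}
1\le A_j\le R,\qquad t_j\in[-R,R]\qquad(1\le j\le r),
\end{equation}
and put $t_0=0$ and $E=\sum_{j=1}^rA_j\sin^2\pi t_j$. In this subsection and the
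next, the constants and the lower bound on $R$ depend only on $n$, $r$ and $D$.

We work in $L^2(\bR,\mu)$, where $d\mu=(2\pi)^{-1/2}e^{-s^2/2}ds$. Put $\dd=d/ds$,
so that $\dd^*=s-\dd$ and $[\dd,\dd^*]=1$. Let $\cG$ be the space of functions
whose derivatives of all orders lie in $L^2(\bR,\mu)$. These are the functions
with rapidly decreasing Hermite coefficients, so $\cG$ is invariant under $\dd$
and $\dd^*$. Put
\[
\ka=R^6,\qquad\tau=R^{-7D-10},\qquad\theta=2\arctan\ka s,\qquad
X=-i\frac d{d\theta}=\frac{1+\ka^2s^2}{2i\ka}\,\dd .
\]
Define $X_0=1$ and $X_{j+1}=\tau^{-1}(X-t_j)X_j$ for $0\le j\le r$. The model
operator $P$ is the differential operator with quadratic form
\begin{equation}\label{e:model}
P[g]=\sum_{j=1}^rA_j\norm{X_jg-g}^2+\norm{X_{r+1}g}^2,\qquad g\in\cG .
\end{equation}

\begin{lem}\label{l:model}
\begin{enumerate}[(a)]
\item If $g\in\cG$ and $c=\pair g1$, then
\[
P[g]\ge(E-C/R)|c|^2+R^2\norm{g-c}^2 .
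\]
\item There is a unit vector $\tilde\psi\in\cG$, depending smoothly on
$(t_1,\dots,t_r,R)$, such that $\overline{\tilde\psi(-s)}=\tilde\psi(s)$,
$P[\tilde\psi]\le E+C/R$, and
\begin{equation}\label{e:slow}
\sum_{k=0}^D\norm{\dd^k(\tilde\psi-1)}+\sum_{j=1}^r\norm{\dd_{t_j}\tilde\psi}
+\norm{R\,\dd_R\tilde\psi}\le CR^{-9}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Put $e_j=\exp(it_j\theta)$. These functions have modulus $1$, and $e_0=1$. The
function $\theta$ is odd, and $0<\pi-|\theta|\le C(\ka|s|)^{-1/2}$. Hence
$\Gamma_j=\pair{e_j}1$ is real, and
\begin{equation}\label{e:overlap}
|\Gamma_j-\cos\pi t_j|\le C|t_j|\ka^{-1/2}\le CR^{-2}.
\end{equation}
Expansion in Hermite polynomials gives the Poincar\'e inequality
$\dist(g,\bC)\le\norm{\dd g}$. Applying it to $\bar e_jg$ and using
$0<d\theta/ds\le2\ka$, we get
\begin{equation}\label{e:poinc}
\dist(g,\bC e_j)\le2\ka\norm{(X-t_j)g}.
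\end{equation}

(a) Let $\norm g=1$. The right side of the inequality to be proved is at most
$rR^2$, so we may assume that $P[g]\le rR^2$. Since $A_j\ge1$, we then have
$\norm{X_jg}\le CR$ for $1\le j\le r+1$. By \eqref{e:poinc},
\[
\dist(X_jg,\bC e_j)\le2\ka\tau\norm{X_{j+1}g}\le CR^{-3}\qquad(0\le j\le r).
\]
For $j=0$ this says that $\norm{g-c}\le CR^{-3}$. For $j\ge1$ the triangle
inequality now gives
\[
|c|(1-\Gamma_j^2)^{1/2}=\dist(c,\bC e_j)\le\norm{X_jg-g}+CR^{-3}.
\]
The left side is at most $1$. Using \eqref{e:overlap}, we obtain
\[
\norm{X_jg-g}^2\ge|c|^2\sin^2\pi t_j-CR^{-2}.
\]
Multiplying by $A_j$ and summing, we find that $P[g]\ge E|c|^2-C/R$. This proves
(a), because $|c|^2\ge1/2$ and $R^2\norm{g-c}^2\le CR^{-4}$.

(b) Define functions of $\theta\in[-\pi,\pi]$ by $g_{r+1}=0$ and
\[
g_j(\theta)=\cos(\pi t_j)\,e^{it_j\theta}
+i\tau\int_0^\theta e^{it_j(\theta-\vartheta)}g_{j+1}(\vartheta)\,d\vartheta
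\qquad(j=r,\dots,0).
\]
Then $(X-t_j)g_j=\tau g_{j+1}$, so $X_jg_0=g_j$. Downward induction shows that
$\overline{g_j(-\theta)}=g_j(\theta)$ and that, uniformly in $\theta$,
\[
g_j=\cos(\pi t_j)\,e_j+O(\tau),\qquad|\dd_\theta^kg_j|\le C_kR^k,\qquad
|\dd_{t_i}g_j|+|\tau\dd_\tau g_j|\le C.
\]
In particular, by \eqref{e:overlap},
\[
\norm{g_j-g_0}^2=\cos^2\pi t_j-2\Gamma_j\cos\pi t_j+1+O(\tau)
=\sin^2\pi t_j+O(R^{-2}).
\]
Thus $P[g_0]=E+O(1/R)$.

Regard $g_0=1+i\tau\int_0^\theta g_1\,d\vartheta$ as a function of $s$. We have
$|\dd^k\theta|\le C_k\ka^k$ and $|R\,\dd_R\theta|\le6$. Hence
\[
|\dd^k(g_0-1)|\le C_k\tau R^{7k},\qquad
|\dd_{t_j}g_0|+|R\,\dd_Rg_0|\le C\tau R .
\]
So $g_0\in\cG$, and $\tilde\psi=g_0/\norm{g_0}$ has the required properties.
\end{proof}

\subsection{The lowest Landau level}\label{ss:landau}
We now replace $P$ by a second order operator in $L^2(\bR^{n-1})$. Denote the
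variable by $w$, and put $\zeta=w_1+iw_2$,
$\psi(w)=\pi^{-(n-1)/4}e^{-|w|^2/2}$, and
\[
K=-(\dd_1+iw_2)^2-(\dd_2-iw_1)^2+\sum_{j=3}^{n-1}(-\dd_j^2+w_j^2)-(n-1).
\]
This is a Landau Hamiltonian plus a harmonic oscillator, and the following facts
about it are classical. The kernel $\cF$ of $K$ has the orthonormal basis
$\zeta^k\psi/\sqrt{k!}$, $k\ge0$, and $K\ge2$ on $\cF^\perp$. The integral kernel
of the orthogonal projection $\Pi$ onto $\cF$ is bounded in modulus by
$Ce^{-|w-w'|^2/4}$. The projection $\Pi$ preserves the Schwartz space, and Schur's
test gives
\begin{equation}\label{e:schur}
\norm{|w|^D\Pi u}\le C\bigl(\norm u+\norm{|w|^Du}\bigr).
\end{equation}

We identify $\cF$ with $L^2(\bR,\mu)$ by sending $\zeta^k\psi$ to $(\dd^*)^k1$.
Then $\psi$ becomes $1$, multiplication by $\zeta$ becomes $\dd^*$, and the
Schwartz functions in $\cF$ become $\cG$. The conjugation
$g(s)\mapsto\overline{g(-s)}$ is the restriction to $\cF$ of
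\begin{equation}\label{e:conj}
u(w)\mapsto\overline{u(-w_1,w_2,\dots,w_{n-1})}.
\end{equation}
For $g\in\cG$, computation in the basis gives
$w\cdot\nabla g=\dd^*\dd g-|w|^2g$ and
\begin{gather}
\pair{\bar\zeta^j\zeta^kg}g=\pair{\dd^j(\dd^*)^kg}g,\label{e:antiwick}\\
\norm{|w|^Dg}+\norm{w\cdot\nabla g}\le C\sum_{k=0}^D\norm{\dd^kg}.\label{e:moments}
\end{gather}

The operator $P$ is a polynomial of degree at most $6(r+1)$ in $\dd$ and $\dd^*$.
It can be written uniquely as $P=\sum p_{jk}\dd^j(\dd^*)^k$, and
$p_{kj}=\overline{p_{jk}}$ because $P$ is symmetric. Put
\begin{equation}\label{e:W}
W_0=\sum p_{jk}\bar\zeta^j\zeta^k,\qquad W=W_0+R^{-1}|w|^{2D}.
\end{equation}
These are real polynomials in $w$ with coefficients in
$\bQ[A_1,\dots,A_r,t_1,\dots,t_r,R^{\pm1}]$. By \eqref{e:antiwick}, $W_0[g]=P[g]$
for $g\in\cG$. Since $\deg W_0\le D$, there is $l_0\in\bN$ such that
$|W_0|\le CR^{l_0}(1+|w|^D)$ under the conditions \eqref{e:range}.

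\begin{lem}\label{l:fibre}
Let $\La\ge R^{l_0+2}$. If $u$ is a Schwartz function and $c=\pair u\psi$, then
\begin{equation}\label{e:fibre}
(\La^2K+W)[u]\ge(E-C/R)|c|^2+(K+|w|^D+R+1)[u-c\psi].
\end{equation}
Moreover, $(\La^2K+W)[\tilde\psi]\le E+C/R$.
\end{lem}

\begin{proof}
The last assertion follows from $K\tilde\psi=0$, Lemma~\ref{l:model}(b) and
\eqref{e:moments}.

Write $u=g+u_1$ with $g=\Pi u$. Then
\[
W_0[u]=P[g]+\pair{W_0u}{u_1}+\pair{u_1}{W_0g}.
\]
By \eqref{e:schur}, the sum of the last two terms is at most
\[
CR^{l_0}\bigl(\norm u+\norm{|w|^Du}\bigr)\norm{u_1}
\le\frac1{2R}\bigl(\norm u^2+\norm{|w|^Du}^2\bigr)+CR^{2l_0+1}\norm{u_1}^2
\]
in modulus. Put $v=u-c\psi$. We have $K[u]=K[v]\ge2\norm{u_1}^2$. So, for large
$R$,
\[
\La^2K[u]\ge K[v]+(CR^{2l_0+1}+R^2)\norm{u_1}^2 .
\]
Since $\norm v^2=\norm{g-c\psi}^2+\norm{u_1}^2$, Lemma~\ref{l:model}(a) gives
\[
(\La^2K+W)[u]\ge(E-C/R)|c|^2+(K+R^2-1)[v]+\frac1{2R}\norm{|w|^Du}^2 .
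\]
Finally, $\norm{|w|^Du}^2\ge\frac12\norm{|w|^Dv}^2-C|c|^2$ and
$|w|^{2D}/(4R)\ge|w|^D-R$. This gives \eqref{e:fibre}, as $R^2-R-1\ge R+1$.
\end{proof}

\subsection{Construction of the potentials}\label{ss:potentials}
Let $q\in\cT$. We introduce an auxiliary variable $S\ge\max(1,|y|)$ and the ring
$\cK=\bQ[y,\al,S,S^{-1}]$. Positive integers $l_1,\dots,l_4$ and $L$ will be chosen
in this order.

\smallskip\noindent\emph{Step 1.}
The function $q$ is a finite sum of terms $\pi^mp\cos\pi\varphi$ with $m\ge0$ and
$p,\varphi\in\bQ[y,\al]$. In the factors $\pi^m$, replace $\pi$ by
\[
S^{l_1}\sin(\pi S^{-l_1})=\pi+O(S^{-2l_1}).
\]
If $l_1$ is large, this changes $q$ by $O(1/S)$. After expanding the products of
trigonometric functions, we obtain a finite sum of terms $\be\cos2\pi t$ with
$\be,t\in\cK$. Each such term equals
\[
(\be^2+2-\be)\sin^2\pi t+(\be^2+2+\be)\sin^2\pi(t+\tfrac12)-(\be^2+2).
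\]
Hence there are $r\ge1$ and $A_0,A_j,t_j\in\cK$, with $A_j\ge1$ for $1\le j\le r$,
such that
\begin{equation}\label{e:qE}
q=E-A_0+O(1/S),\qquad E=\sum_{j=1}^rA_j\sin^2\pi t_j .
\end{equation}

\smallskip\noindent\emph{Step 2.}
Put $R=S^{l_2}$, with $l_2$ so large that
\begin{equation}\label{e:R}
A_j+|t_j|+|\dd_yt_j|+|S\,\dd_St_j|\le R\qquad(1\le j\le r)
\end{equation}
for large $S$. Fix an integer $D\ge\max(6(r+1),2n/\eps)$, and let $W$ be the
polynomial \eqref{e:W}. Its coefficients now lie in $\cK$. Write
\[
W(w)-A_0=W_++W_-+W_1(w).
\]
Here $W_1(0)=0$, and the constant term has been split into a part
$W_+\in\bQ[y,\al,S]$ and a part $W_-$ containing only negative powers of $S$.

\smallskip\noindent\emph{Step 3.}
Put $\La=S^{l_3}$, with $l_3$ so large that $\La\ge R^{l_0+2}$ and the coefficients
of $\La W_1$ contain no negative powers of $S$. Since $W_1$ has no constant term,
$W_1(\La z)\in\bQ[z,y,\al,S]$.

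\smallskip\noindent\emph{Step 4.}
Substitute
\[
S=\rho^{l_4},\qquad\rho=L+y^2,
\]
where $l_4\ge1/\eps$ and $l_4$ exceeds the degree of $W_-$ in $y$. Then
$|W_-|\le C/\rho$. Here and until the end of \S\ref{ss:channel}, the constants do
not depend on $L$, $y$ or $\al$. We take $L$ so large that \eqref{e:R} and
Lemmas~\ref{l:model} and \ref{l:fibre} apply for every $y\in\bR$. Two more lower
bounds on $L$ are imposed in \S\ref{ss:channel}.

\smallskip
The potentials are
\begin{equation}\label{e:potentials}
\begin{split}
a&=\La^2\,(x_2,-x_1,0,\dots,0),\\
V&=\La^4(x_3^2+\dots+x_{n-1}^2)-(n-1)\La^2+W_++W_1(\La z),
\end{split}
\end{equation}
where the first term of $V$ is absent for $n=3$. They are polynomials with rational
coefficients. In terms of the unitary dilations
$(\cU_yu)(z)=\La^{(n-1)/2}u(\La z)$ we have
\begin{equation}\label{e:Hfibred}
H=-\dd_y^2+\cU_y\bigl(\La^2K+W-A_0-W_-\bigr)\cU_y^{-1}.
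\end{equation}

\begin{rem}
Here $b_{12}=2\La^2\to\infty$ as $|y|\to\infty$, and $V\to+\infty$ as
$|z|\to\infty$ with $y$ bounded. So $\Psi^*\to\infty$ for every operator that we
construct, whatever its essential spectrum is.
\end{rem}

\subsection{Proof of Proposition~\ref{p:channel}}\label{ss:channel}
Put $\Psi_y=\cU_y\psi$ and $\tilde\Psi_y=\cU_y\tilde\psi$. Let $T''$ be the
Friedrichs extension of
\begin{equation}\label{e:T2}
-\tfrac12\dd_y^2+\cU_y(K+|w|^D+R)\,\cU_y^{-1}
\end{equation}
from the Schwartz functions that vanish for large $|y|$. We have $T''\ge L$, and we
require $L\ge1+1/\eps$. The bound on $N(\la,T'')$ is proved in \S\ref{ss:T2}. By
\eqref{e:slow}, $\norm{\Psi_y-\tilde\Psi_y}\le CR^{-9}$. This gives (a).

Below, a prime denotes $d/dy$, and norms and inner products are those of
$L^2(\bR^{n-1})$. Since $\La$ is a power of $\rho$, we have
$|\La'/\La|\le C\rho^{-1/2}$ and $|(\La'/\La)'|\le C/\rho$. Hence
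\[
\norm{\Psi'}^2+\norm{\Psi''}^2\le C/\rho .
\]

Let $u\in C_0^\infty(\bR^n)$ and $v=u-c\Psi$. We have $\pair{\Psi'}\Psi=0$. Also
$\pair\Psi v=0$, so $\pair\Psi{v'}=-\pair{\Psi'}v$. Expanding $\norm{u'}^2$ and
integrating the term $c'\pair{\Psi'}v$ by parts, we get
\begin{align*}
\int\norm{u'}^2dy
&=\int\Bigl(|c'|^2+|c|^2\norm{\Psi'}^2+\norm{v'}^2\Bigr)dy\\
&\qquad+2\re\int c\,\bigl(2\pair{\Psi'}{v'}+\pair{\Psi''}v\bigr)\,dy\\
&\ge\int\Bigl(|c'|^2-\frac C\rho|c|^2+\frac12\norm{v'}^2-\norm v^2\Bigr)dy .
\end{align*}
By \eqref{e:qE} and Step 4, $E-A_0-W_-=q+O(1/\rho)$. Therefore
\eqref{e:Hfibred} and \eqref{e:fibre} give
\begin{equation}\label{e:lower}
H[u]\ge(h-C/\rho)[c]+T''[v].
\end{equation}

All the vectors $\tilde\Psi_y$ are fixed by the conjugation \eqref{e:conj}, since it
commutes with dilations. So $\pair{\tilde\Psi'}{\tilde\Psi}$ is real, and it
vanishes because $\norm{\tilde\Psi}=1$. By \eqref{e:R} we have $|t_j'|\le CR$, and
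also $|R'/R|\le C$. Hence $\norm{\tilde\psi'}\le CR^{-8}$ by \eqref{e:slow}.
Together with \eqref{e:moments} this gives
\[
\norm{\tilde\Psi'}\le\norm{\tilde\psi'}
+|\La'/\La|\,\bigl\|\bigl(w\cdot\nabla+\tfrac{n-1}2\bigr)\tilde\psi\bigr\|
\le C\rho^{-1/2}.
\]
Using the last assertion of Lemma~\ref{l:fibre}, we obtain
\begin{equation}\label{e:upper}
\begin{split}
H[c\tilde\Psi]&=\int|c'|^2dy+\int\Bigl(\norm{\tilde\Psi'}^2
+(\La^2K+W)[\tilde\psi]-A_0-W_-\Bigr)|c|^2dy\\
&\le(h+C/\rho)[c].
\end{split}
\end{equation}
Since $\rho\ge L^{1/2}\jap y$, we can choose $L$ so that $C/\rho\le\eta$. Then
\eqref{e:lower} and \eqref{e:upper} give (b) and (c). \qed

\subsection{Proof of Proposition~\ref{p:wells}}\label{ss:wells}
We place a narrow well at each point $y_k$ and cancel its zero-point energy
exactly. Let $\om=(L_0+y^2)^{l_5}$, where $l_5\in\bN$ is so large that
\begin{equation}\label{e:omega}
\jap y+|\phi|+\phi'+|\phi''|+|f|+|\dd_yf|\le C\om .
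\end{equation}
The integer $L_0\ge1$ is chosen last, and the constants do not depend on it. Put
$\om_k=\min_{I_k}\om$, so that $\om+|\om'|\le C\om_k$ on $I_k$. Define $\Phi$, up
to a constant, and $q$ by
\[
\Phi'=\om^{20}\phi'\sin2\pi\phi,\qquad q=(\Phi')^2-\Phi''+f\in\cT .
\]
Since $\Phi'$ vanishes at the endpoints of $I_k$, for $c\in H^1(I_k)$ we have
\begin{equation}\label{e:dk}
d_k[c]:=\int_{I_k}|c'+\Phi'c|^2dy
=\int_{I_k}\bigl(|c'|^2+((\Phi')^2-\Phi'')|c|^2\bigr)dy .
\end{equation}
Thus $h[c]=\sum_kd_k[c]+\int f|c|^2dy$.

Let $\chi_k$ be the restriction of $e^{-\Phi}$ to $I_k$, normalized in $L^2$. Then
$d_k[g\chi_k]=\norm{g'\chi_k}^2$. In \S\ref{ss:hardy} we check that
\begin{equation}\label{e:hardy}
\norm{(g-g(y_k))\chi_k}^2\le\om_k^{-10}\norm{g'\chi_k}^2,\qquad g\in H^1(I_k).
\end{equation}
Write $c=\xi_k\chi_k+v_k$ on $I_k$, with $v_k\perp\chi_k$. Taking $g=c/\chi_k$ and
$g=y$ in \eqref{e:hardy}, we get
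\begin{equation}\label{e:gap}
d_k[c]=d_k[v_k]\ge\om_k^{10}\norm{v_k}^2,\qquad
\norm{(y-y_k)\chi_k}\le\om_k^{-5}.
\end{equation}
On $I_k$ we have $|f-f_k|\le C\om_k|y-y_k|$, and $|f_k|\le C\om_k$. Therefore
\[
\int_{I_k}f|c|^2dy\ge(f_k-C\om_k^{-4})|\xi_k|^2-C\om_k\norm{v_k}^2 .
\]
For large $L_0$ we have $C\om_k^{-4}\le\eta_k/2$ and $C\om_k\le\om_k^{10}/2$. So
(b) holds if $T'$ is the direct sum of the operators defined by the forms
$\frac12d_k$ on $H^1(I_k)\cap\chi_k^\perp$.

By \eqref{e:gap}, $T'\ge2+1/\eps$ for large $L_0$. Only the summands with
$\om_k^{10}\le2\la$ contribute to $N(\la,T')$. There are $O(\la^{1/10})$ of them,
because $|k|=|\phi(y_k)|\le C\om_k$. We have $|\Phi''|\le C\om_k^{22}$ on $I_k$.
By \eqref{e:dk} and comparison with the Neumann Laplacian on $I_k$, each of these
summands has $O((\la+\om_k^{22})^{1/2})=O(\la^{11/10})$ eigenvalues not exceeding
$\la$. Hence $N(\la,T')=O(\la^{6/5})$.

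Finally, put $\chi_k^\circ=\chi_k\cos\pi(\phi-k)\in H_0^1(I_k)$. Since
$|\sin\pi(\phi-k)|\le C\om_k|y-y_k|$, the second estimate in \eqref{e:gap} gives
\[
\norm{\chi_k^\circ-\chi_k}\le C\om_k^{-4},\qquad
d_k[\chi_k^\circ]\le C\om_k^{-6},\qquad
\int|f-f_k|\,|\chi_k^\circ|^2dy\le C\om_k^{-4}.
\]
For large $L_0$, the vectors $\tilde\chi_k=\chi_k^\circ/\norm{\chi_k^\circ}$
satisfy (c) and the remaining part of (a). \qed

\appendix

\section{Variational estimates}\label{s:A}

\subsection{Proof of Lemma~\ref{l:comp}}\label{ss:comp}
Adding the same constant to $H$, $F^\pm$ and $T$ preserves \eqref{e:comp}. We may
therefore assume that all four operators are at least $1$. The inequalities
\eqref{e:comp} then extend by closure to the form domains of $H$ and $F^+$. The
maps $\tilde J$ and $u\mapsto(J^*u,J_1u)$ are isometries, so the bounds on
$N(\la,H)$ follow from the variational principle.

For an operator $A\ge1$ we have $\pair{A^{-1}v}v=\sup_u(2\re\pair uv-A[u])$. We
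apply this to $H$ in two ways. First we restrict $u$ to the range of $\tilde J$.
Then we use $\pair uv=\pair{J^*u}{J^*v}+\pair{J_1u}{J_1v}$. The result is
\[
\tilde J(F^+)^{-1}\tilde J^*\le H^{-1}\le J(F^-)^{-1}J^*+J_1^*T^{-1}J_1 .
\]
Both outer terms differ from $J(F^-)^{-1}J^*$ by compact operators. A nonnegative
operator that is bounded above by a compact one is compact. Hence
$H^{-1}-J(F^-)^{-1}J^*$ is compact. By Weyl's theorem, the essential spectra of
$H^{-1}$ and $(F^-)^{-1}$ agree outside $0$. Thus $\sess(H)=\sess(F^-)$. \qed

\subsection{Proof of Proposition~\ref{p:sub}}\label{ss:sub}
Put $\nabla_a=\nabla+ia$, and let $u\in C_0^\infty(\bR^n)$. We use three known
results.
\begin{enumerate}[(i)]
\item For polynomial $a$, one has
$\sum_{j,k}\int|b_{jk}||u|^2dx\le C(\norm{\nabla_au}^2+\norm u^2)$
\cite{HN,MN}.
\item For $0\le U\in C_c(\bR^n)$, one has
$\tr(H(a)-U)_-^{3/2}\le C\int U^{(n+3)/2}dx$ \cite{LW}.
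\item If a real polynomial $p$ tends to $+\infty$ at infinity, then
$\meas\{p\le\la\}\asymp\la^{\theta}(\log\la)^{\ell}$ for some $\theta>0$ and some
integer $\ell\ge0$ \cite{Ni}.
\end{enumerate}

Let $W$ run over $V$ and the $b_{jk}$. Let $\nu$ be a common multiple of the
numbers $|\be|+2$ for which some $\dd^\be W\ne0$, and put
\[
m=\Bigl(1+\sum_{W,\be}(\dd^\be W)^{2\nu/(|\be|+2)}\Bigr)^{1/(2\nu)}.
\]
Then $m^{2\nu}$ is a polynomial, $m$ is comparable to $1+\Psi^*$,
$|\dd^\be W|\le m^{|\be|+2}$, and $|\nabla m|\le Cm^2$.

We first prove an inequality of Fefferman--Phong type (cf.\ \cite{Fe}):
\begin{equation}\label{e:FP}
\norm{mu}^2\le C\bigl(\norm{\nabla_au}^2+\norm{Vu/m}^2+\norm u^2\bigr).
\end{equation}
The function $1/m$ is Lipschitz. So, for a small $\de>0$, we can cover $\bR^n$ with
bounded overlap by balls $B(x_0,\de/m_0)$, $m_0=m(x_0)$, on which
$m_0/2\le m\le2m_0$. For each ball, either $m_0\le C$, or one of the polynomials
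$\xi\mapsto m_0^{-2}W(x_0+\xi/m_0)$ has a coefficient of modulus at least $1/C$.
The degrees are bounded, so in both cases
\[
1+V^2/m^2+\sum_{j,k}|b_{jk}|\ge m_0^2/C
\]
on at least half of the ball. Apply the Poincar\'e inequality to $|u|$ on each
ball, use $|\nabla|u||\le|\nabla_au|$, and sum over the balls. In view of (i), this
gives \eqref{e:FP}.

Let $H(a)+\ga V$ be semibounded, with $\ga>1$. Since
\[
H=(1-\ga^{-1})H(a)+\ga^{-1}(H(a)+\ga V),
\]
there is a constant $C_0$ such that $H_0=H+C_0$ satisfies
$\norm{\nabla_au}^2+\norm u^2\le CH_0[u]$. Put $\chi=V/m^2$, so that $|\chi|\le1$
and $|\nabla\chi|\le Cm$. We have
\[
\norm{Vu/m}^2=\pair{H_0u}{\chi u}-\pair{\nabla_au}{\nabla_a(\chi u)}
-C_0\pair u{\chi u}.
\]
Both $H_0[\chi u]$ and $\norm{\nabla_a(\chi u)}^2$ are at most
$C(H_0[u]+\norm{mu}^2)$. The Cauchy--Schwarz inequality for the form of $H_0$ gives
\[
\norm{Vu/m}^2\le CH_0[u]^{1/2}\bigl(H_0[u]^{1/2}+\norm{mu}\bigr).
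\]
Inserting this in \eqref{e:FP}, we get $\norm{mu}^2\le CH_0[u]$. Thus
$H(a)+m^2\le CH_0$. If $m\to\infty$, then (ii), applied with $U=(C\la-m^2)_+$,
gives
\begin{equation}\label{e:subup}
N(\la,H)\le C\la^{n/2}\meas\{m^2\le C\la\}\qquad(\la\ge1).
\end{equation}
In particular, the spectrum is discrete.

In the other direction, let $m(x_0)^2\le\la$. By Taylor's formula,
$|V|+\sum|b_{jk}|\le C\la$ on $B(x_0,\la^{-1/2})$. In a suitable gauge,
$|a|\le C\la^{1/2}$ on this ball. So the ball supports a function $u\ne0$ with
$H[u]\le C\la\norm u^2$. If $m$ does not tend to infinity, then for some $\la$ there
are infinitely many disjoint balls of this kind, and the spectrum is not discrete.
Otherwise a maximal disjoint family of such balls gives
\[
N(C\la,H)\ge C^{-1}\la^{n/2}\meas\{m^2\le\la\}.
\]
Together with \eqref{e:subup} and (iii) for $p=m^{2\nu}$, this proves
\eqref{e:powerlog}. \qed

\section{Two computations}\label{s:B}

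\subsection{The counting function of the operator \eqref{e:T2}}\label{ss:T2}
We use the following inequality of Laptev and Weidl \cite{LW}. If $U(y)$ is a
measurable family of nonnegative trace class operators in a separable Hilbert
space and $\int\tr U(y)^2dy<\infty$, then
\[
\tr\bigl(-\dd_y^2-U\bigr)_-^{3/2}\le\frac3{16}\int\tr U(y)^2\,dy .
\]
Take $U(y)=2\,\cU_y(2\la-K-|w|^D-R)_+\,\cU_y^{-1}$. Then
$2(T''-2\la)\ge-\dd_y^2-U$. The operator $U(y)$ has norm at most $4\la$ and rank at
most $N(2\la,K+|w|^D)$, and it vanishes unless $R\le2\la$. Hence
\[
N(\la,T'')\le C\la^{1/2}\,\meas\{y:R\le2\la\}\;N(2\la,K+|w|^D).
\]
Since $R\ge\rho^{1/\eps}$, the measure is $O(\la^{\eps/2})$. Next,
\[
\norm{\nabla u}^2\le2K[u]+2(n-1)\norm u^2+2\norm{|w|u}^2,
\]
so $-\Delta+|w|^D\le C(K+|w|^D+1)$. Weyl's formula in $\bR^{n-1}$ gives
\[
N(2\la,K+|w|^D)=O\bigl(\la^{(n-1)/2+(n-1)/D}\bigr).
\]
As $D\ge2n/\eps$, we conclude that $N(\la,T'')=O(\la^{n/2+\eps})$.

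\subsection{Proof of \eqref{e:hardy}}\label{ss:hardy}
We treat the part $I_k^+$ of $I_k$ to the right of $y_k$. The other part is handled
in the same way. Let $y'\le y$ be points of $I_k^+$, and put $\sigma=\phi(y)-k$ and
$\sigma'=\phi(y')-k$. Then $0\le\sigma'\le\sigma\le1/2$, so
$\sigma-\sigma'\le\sigma+\sigma'\le1-(\sigma-\sigma')$. Therefore
\begin{align*}
\Phi(y)-\Phi(y')&\ge\om_k^{20}\int_{\sigma'}^\sigma\sin2\pi t\,dt
=\frac{\om_k^{20}}\pi\sin\pi(\sigma+\sigma')\,\sin\pi(\sigma-\sigma')\\
&\ge\frac{\om_k^{20}}\pi\sin^2\pi(\sigma-\sigma')
\ge\om_k^{20}(\sigma-\sigma')^2\ge\om_k^{20}(y-y')^2 .
\end{align*}
Since $I_k$ has length at most $1$, we have
$|g(y)-g(y_k)|^2\le\int_{y_k}^y|g'(y')|^2dy'$. Changing the order of integration,
we get
\[
\int_{I_k^+}|g-g(y_k)|^2\chi_k^2\,dy
\le\int_{I_k^+}|g'(y')|^2\chi_k(y')^2\,dy'\int_0^\infty e^{-2\om_k^{20}t^2}dt .
\]
The last integral equals $(\pi/8)^{1/2}\om_k^{-10}$, and \eqref{e:hardy} follows.

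\begin{thebibliography}{CJMM}

\bibitem[BEKT]{BEKT} D.~Barseghyan, P.~Exner, A.~Khrabustovskyi and M.~Tater,
\emph{Spectral analysis of a class of Schr\"odinger operators exhibiting a
parameter-dependent spectral transition}, J. Phys. A \textbf{49} (2016), 165302.

\bibitem[Be]{Be} F.A.~Berezin, \emph{Wick and anti-Wick symbols of operators},
Mat. Sb. \textbf{86}(128) (1971), 578--610.

\bibitem[Bos]{Bos} M.~Boshernitzan, \emph{Universal formulae and universal
differential equations}, Ann. of Math. (2) \textbf{124} (1986), 273--291.

\bibitem[BL]{BL} M.~Boyarchenko and S.~Levendorskii, \emph{Beyond the classical
Weyl and Colin de Verdi\`ere's formulas for Schr\"odinger operators with polynomial
magnetic and electric fields}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006),
1827--1901.

\bibitem[CJMM]{CJMM} U.~Chabaud, M.~Joseph, S.~Mehraban and A.~Motamedi,
\emph{Bosonic quantum computational complexity}, arXiv:2410.04274.

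\bibitem[CC]{CC} M.J.~Colbrook and G.~Coote, \emph{Sharp computational bounds for
spectral types of Schr\"odinger operators}, arXiv:2609.08945.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour les
bouteilles magn\'etiques}, Comm. Math. Phys. \textbf{105} (1986), 327--335.

\bibitem[CPW]{CPW} T.S.~Cubitt, D.~Perez-Garcia and M.M.~Wolf,
\emph{Undecidability of the spectral gap}, Nature \textbf{528} (2015), 207--211.

\bibitem[DK]{DK} I.~Daubechies and J.R.~Klauder, \emph{Quantum-mechanical path
integrals with Wiener measure for all polynomial Hamiltonians.~II}, J. Math. Phys.
\textbf{26} (1985), 2239--2256.

\bibitem[DMR]{DMR} M.~Davis, Yu.~Matiyasevich and J.~Robinson, \emph{Hilbert's
tenth problem. Diophantine equations: positive aspects of a negative solution},
Proc. Sympos. Pure Math. \textbf{28} (1976), 323--378.

\bibitem[Fe]{Fe} C.L.~Fefferman, \emph{The uncertainty principle}, Bull. Amer.
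Math. Soc. \textbf{9} (1983), 129--206.

\bibitem[HM]{HM} B.~Helffer and A.~Mohamed, \emph{Caract\'erisation du spectre
essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}, Ann. Inst.
Fourier (Grenoble) \textbf{38} (1988), no.~2, 95--112.

\bibitem[HNi]{HNi} B.~Helffer and F.~Nier, ``Hypoelliptic Estimates and Spectral
Theory for Fokker--Planck Operators and Witten Laplacians.'' Lecture Notes in
Math. 1862, Springer, 2005.

\bibitem[HN]{HN} B.~Helffer and J.~Nourrigat, ``Hypoellipticit\'e maximale pour des
op\'erateurs polyn\^omes de champs de vecteurs.'' Progress in Math. 58,
Birkh\"auser, 1985.

\bibitem[HSS]{HSS} R.~Hempel, L.A.~Seco and B.~Simon, \emph{The essential spectrum
of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal.
\textbf{102} (1991), 448--483.

\bibitem[Kh]{Kh} A.Ya.~Khinchin, ``Continued Fractions.'' University of Chicago
Press, 1964.

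\bibitem[Kie]{Kie} T.D.~Kieu, \emph{Quantum algorithm for Hilbert's tenth problem},
Internat. J. Theoret. Phys. \textbf{42} (2003), 1461--1478.

\bibitem[Lac]{Lac} M.~Laczkovich, \emph{The removal of $\pi$ from some undecidable
problems involving elementary functions}, Proc. Amer. Math. Soc. \textbf{131}
(2003), 2235--2240.

\bibitem[LW]{LW} A.~Laptev and T.~Weidl, \emph{Sharp Lieb--Thirring inequalities in
high dimensions}, Acta Math. \textbf{184} (2000), 87--111.

\bibitem[Le]{Le} S.Z.~Levendorskii, ``Asymptotic Distribution of Eigenvalues of
Differential Operators.'' Kluwer, 1990.

\bibitem[Mat]{Mat} Yu.V.~Matiyasevich, ``Hilbert's Tenth Problem.'' MIT Press,
1993.

\bibitem[MN]{MN} A.~Mohamed and J.~Nourrigat, \emph{Encadrement du $N(\la)$ pour
des op\'erateurs de Schr\"odinger avec champ magn\'etique}, J. Math. Pures Appl.
(9) \textbf{70} (1991), 87--99.

\bibitem[Ni]{Ni} N.~Nilsson, \emph{Asymptotic estimates for spectral functions
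connected with hypoelliptic differential operators}, Ark. Mat. \textbf{5} (1965),
527--540.

\bibitem[Ri]{Ri} D.~Richardson, \emph{Some undecidable problems involving
elementary functions of a real variable}, J. Symbolic Logic \textbf{33} (1968),
514--520.

\bibitem[Ro]{Ro} D.~Robert, \emph{Comportement asymptotique des valeurs propres
d'op\'erateurs de type Schr\"odinger \`a potentiel ``d\'eg\'en\'er\'e''}, J. Math.
Pures Appl. \textbf{61} (1982), 275--300.

\bibitem[Sh]{Sh} M.~Shubin, \emph{Essential self-adjointness for semi-bounded
magnetic Schr\"odinger operators on non-compact manifolds}, J. Funct. Anal.
\textbf{186} (2001), 92--116.

\bibitem[Sim]{Sim} B.~Simon, \emph{Nonclassical eigenvalue asymptotics}, J. Funct.
Anal. \textbf{53} (1983), 84--98.

\bibitem[Sm]{Sm} U.~Smilansky, \emph{Irreversible quantum graphs}, Waves Random
Media \textbf{14} (2004), S143--S153.

\bibitem[Sol]{Sol} M.Z.~Solomyak, \emph{Asymptotics of the spectrum of the
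Schr\"odinger operator with non-regular homogeneous potential}, Math. USSR Sbornik
\textbf{55} (1986), 19--37.

\bibitem[Wa]{Wa} P.S.~Wang, \emph{The undecidability of the existence of zeros of
real elementary functions}, J. Assoc. Comput. Mach. \textbf{21} (1974), 586--589.

\bibitem[Wi]{Wi} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential
Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}
\end{document}
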